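# Set Intersection and Triangle Listing with a Full Factor-$w$ Speedup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopelowitz, Pettie and Porat showed that, on a RAM with $w$-bit words, two preprocessed sets of size at most $d$ can be intersected in $O(d\log^2 w/w)$ time plus the output size. The best later bound is $O(d\log w/w)$. We remove the last logarithm for batches of queries, keeping linear space and constant update time. As a result, the $t$ triangles of a graph with $m$ edges and arboricity $\alpha$ can be listed in expected time $O(m\alpha/w+m\log^*w+t)$. We also prove that a single query on separately stored sets needs $\Omega(d\log w/w)$ probes, so batching is necessary in that model.

## 1. Introduction

We work on a word RAM with $w$-bit words, the usual instructions including multiplication, and a source of random words. Elements and addresses fit in a word. Our algorithms are always correct. Their time bounds hold in expectation, for operation sequences that do not depend on the random choices.

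We are given a family of sets of total size $N$, each of size at most $d$. A *query* names two sets $S,T$. A *reporting* query asks for all of $S\cap T$, and a *witness* query asks for one element of it, if there is one. We write $\mathrm{out}$ for the total output size.

### Previous results

Chiba and Nishizeki [CN] list all triangles in $O(m\alpha)$ time. Kopelowitz, Pettie and Porat [KPP] used word packing, as did Bille, Pagh and Pagh [BPP], to obtain a structure with constant update time and faster queries. From it they derived a faster listing algorithm. Eppstein, Goodrich, Mitzenmacher and Torres [EGMT] saved a factor $\log w$. Pant and Williams [PW] recently matched their query bound using only $\mathsf{AC}^0$ instructions and little randomness.

| Source | Time per query, beyond $1+\mathrm{out}$ | Triangle listing, beyond $m+t$ |
|---|---|---|
| [CN] | $d$ | $m\alpha$ |
| [KPP] | $d\log^2w/w$ | $m\alpha\log^2 w/w$ |
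| [EGMT] | $d\log w/w$ | $m\alpha\log w/w$ |
| This paper | $d/w+\log^*w$, in batches | $m\alpha/w+m\log^*w$ |

For the standard word size $w=\Theta(\log m)$, the bound $m\alpha\log\log m/\log m$ already appears in [KPP].

Using matrix multiplication, Björklund, Pagh, Vassilevska Williams and Zwick [BPVZ] list triangles in $\tilde O(m^{4/3}+mt^{1/3})$ time if $\omega=2$. Alman and Vassilevska Williams [AV] recently refuted the 3SUM hypothesis through a polynomial speedup for *lopsided* instances, which have few elements and nearly all pairs of sets queried. Their algorithm does not cover general sparse instances.

### Main results

Logarithms are binary. Put $\log^{(0)}w=w$ and $\log^{(i+1)}w=\max\{1,\log\log^{(i)}w\}$. Let $\log^*w$ be the least $i$ with $\log^{(i)}w=1$.

**Theorem 1.** Let $1\le r\le\log^*w$ and $\tau=r+d\log^{(r)}w/w$.

(a) A family of sets of size at most $d$ can be maintained in linear space, with $O(1)$ expected time per insertion or deletion, so that any batch of $q$ queries involving $n$ distinct sets takes expected time
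$$O\big(q\tau+n(1+d/w)\log^{O(1)}w+\mathrm{out}\big).$$

(b) Given the sets and $q$ queries, all the queries can be answered in expected time $O(N+q\tau+\mathrm{out})$ and linear working space.

All constants are independent of $r$. If $d\ge w\log^*w$, part (a) gives $O(d/w)$ time per query plus the output, once the sets in the batch are queried $\operatorname{polylog}w$ times on average.

**Theorem 2.** For $1\le r\le \log^*w$, all triangles can be listed in linear working space and expected time $O(mr+m\alpha\log^{(r)}w/w+t)$. In particular, they can be listed in expected time
$$O(m\alpha/w+m\log^*w+t).$$

Already for $r=2$, this improves on [EGMT] whenever their bound is superlinear in $m+t$.

The earlier query structures store each set separately, as does ours. The next theorem shows that for single queries, the bound of [EGMT] is optimal among such structures. Previously an $\Omega(d/w)$ bound was known [BPP].

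**Theorem 3.** Fix $0<\varepsilon<1$. Let $w$ be large, let $d\ge w$, and let the universe have at least $2d^2$ elements. Suppose each set is stored in its own block of at most $d\,2^{w^{1-\varepsilon}}$ words, determined by the set, its name and shared random bits. Then every always-correct algorithm that decides disjointness by probing the two blocks makes $\Omega(\varepsilon d\log w/w)$ expected probes on some disjoint pair.

### Two further results

For insert-only sets with no size cap, [KPP] support insertions and witness queries in $O(\sqrt{N/w}\,\log w)$ time. Plugging [EGMT] into their reduction gives $O(\sqrt{N\log w/w})$. This logarithm can be removed without batching.

**Theorem 4.** An insert-only family can be kept in linear space with expected insertion time $O(1+\sqrt{N/w})$ and expected witness query time $O(\sqrt{N/w}+\log N)$.

Finally, combining [AV] with the method of [BPVZ] gives a polynomial gain in a narrow dense range.

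**Theorem 5.** If $t\ge m^{1.48}$, all triangles can be listed in expected time $O(m^{0.96}t^{0.36}\log m)$.

For $t\le m^{3/2-\Omega(1)}$, this is polynomially below $mt^{1/3}$. It is also polynomially below $m\alpha$ if in addition $t=O(\alpha^3)$, as in random graphs.

### Method

Earlier algorithms compare $\Theta(\log w)$-bit fingerprints of all elements. We first compare very short fingerprints, and use longer ones only where a match is still possible. This schedule comes from the communication protocols of Håstad and Wigderson [HW], Sağlam and Tardos [ST], and Brody et al. [BCKWY].

Those protocols do not charge for computation. On a RAM the surviving positions are scattered, and fetching them one at a time loses the factor $w$. We fetch them for many queries at once, using small sorting circuits evaluated on $w$ inputs in parallel. Circuits have fixed capacity, so a region with too many survivors is passed to the next round as a single larger survivor. The constants are large and have not been optimized.

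## 2. Packed computation

We assume that $w$ is a power of two, by packing into only part of each word. We also assume that $w$ exceeds a large constant, since otherwise plain hashing proves Theorem 1. Dictionaries take linear space and $O(1)$ expected time per operation. The 1-bits of a word can be listed in $O(1)$ time each [FW].

Let $M$ be a power of two. An **$M$-array of width $p$** consists of $M$ records of $p$ bits each. It is stored as one packed string, with bit $\beta$ of record $i$ at position $\beta M+i$. This layout has two properties.

* **(A1)** Concatenating the strings of $M$-arrays concatenates corresponding records. So records can be joined or split by copying strings, at cost $O(1+B/w)$ for a $B$-bit string.
* **(A2)** A $bM$-array of width $p$ is, with no data movement, an $M$-array of width $bp$. Its record $i$ consists of the old records $i+sM$ for $0\le s<b$, interleaved in a fixed way.

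The next three lemmas use standard techniques: masked transposition, bit-slicing and sorting networks.

**Lemma 6.** Let $x,y,z$ be powers of two. Given $Q$ matrices of shape $x\times y$ with $z$-bit entries, packed row by row, we can transpose them all in time $O(Q+(1+Qxyz/w)\log(2xy))$.

*Proof.* Concatenate the matrices. Transposition permutes $\log(xy)$ binary digits of each bit's position, so it is a product of at most $\log (xy)$ swaps of two digits.

Swapping digits $s<s'$ moves the bits whose two digits are $(1,0)$ up by $2^{s'}-2^s$. It moves those with digits $(0,1)$ down by the same amount, and fixes the rest. Masks and shifts do this in $O(1)$ time per word. The $\log w$ masks needed are computed once, in $\operatorname{polylog}w$ time. ∎

In particular, suppose we have $Q$ lists of $M$ records, packed record by record, where the record length $p\le w$ is a power of two. They can be converted into $M$-arrays in time
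$$O\big(Q+(1+QMp/w)\log w\big).\tag{1}$$
If $M\le w$, transpose each list. Otherwise transpose each run of $w$ records and rearrange whole words.

Circuits have fan-in two. The size $|C|$ of a circuit counts its gates, inputs and outputs.

**Lemma 7.** Let $k\ge1$, and suppose $w/M$ and $|C|$ are at most $2^{O(k)}$. Then $C$ can be applied to every record of $Q$ given $M$-arrays, producing $Q$ output $M$-arrays, in time $O(Q+k|C|(1+QM/w))$.

*Proof.* If $M\ge w$, each gate takes $M/w$ bitwise operations per array.

Otherwise, pad the input and output widths to powers of two, and process $w/M$ arrays at a time, filling the last group with zeros. If the input width is $p$, a group is a $(w/M)\times p$ matrix of $M$-bit entries. Transpose it in $O(pk)$ time. Word $\beta$ now holds bit $\beta$ of all $w$ records, so each gate takes one operation. Transpose the outputs back and split them. ∎

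**Lemma 8 (batched lookup).** Suppose $w/M$, $A$ and $u$ are at most $2^{O(k)}$, that $u\ge k$, and that $a$ divides $A$. Keys and values have $O(u)$ bits.

* Each of $n$ *owners* has an $M$-array whose records are tables of $A$ key–value pairs.
* Each of $q$ *clients* names an owner, and has an $M$-array whose records are lists of $a$ keys.

Then every client can obtain an $M$-array giving, for each key in its record $i$, a value stored under that key in its owner's record $i$, or "absent". The total time is
$$O\Big(q+n+uk^3\big(A+(qa+nA)M/w\big)\Big).$$

*Proof.* The following circuit answers $A$ requests against one table.

1. Tag the $2A$ items with their positions.
2. Sort them by key, with table entries before requests.
3. Pass from left to right. Each request copies the value of its predecessor if their keys agree, and otherwise takes the value "absent".
4. Sort by tag.

With Batcher's sorting network [Ba], the size is $O(Auk^2)$. Unused positions hold dummy keys that match nothing.

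Split each owner's clients into groups of $A/a$, padding the last group with zeros. There are $Q\le n+qa/A$ groups. By (A1), join the arrays of each group with a copy of the owner's array. Apply Lemma 7 and split the results. ∎

## 3. The filter

### Parameters

Let $L=\log^{(r)}w$. Increase $d$ to the least power of two that is at least $\max\{d,w/L\}$. This changes $\tau$ and $1+d/w$ by constant factors, and ensures $d\ge w/\log w$.

Let $\operatorname{pow}(x)$ be the least power of two that is at least $x$. Set
$$k_0=\operatorname{pow}(\log w),\qquad \lambda_0=k_0^{15}.$$
As long as $j<r$ and $k_j\ge256$, set
$$\lambda_{j+1}=k_j^5,\qquad k_{j+1}=\operatorname{pow}(\log\lambda_{j+1}).$$
Let $J$ be the last index defined, so $1\le J\le r$. Put $M_j=d/\lambda_j$. Since $w$ is large, $M_0\ge 1$. We use three facts.

* **(P1)** $k_j\le\lambda_j\le2^{k_j}$ for all $j$.
* **(P2)** $\lambda_j\ge\lambda_{j+1}^3$ and $k_{j+1}\le k_j/2$ for $j<J$.
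* **(P3)** $w/M_j\le2^{2k_j}$ for all $j$, and $k_J^4=O(L)$.

For $j\ge1$ we have $2^{k_j/2}<\lambda_j\le 2^{k_j}$ and $64\le k_j<10\log k_{j-1}$. For $k\ge256$ we have $k^{15}\le2^{k/2}$ and $10\log k\le k/2$. These inequalities give (P1) and (P2).

Induction on $j$ gives $\log^{(j+1)}w\le k_j\le256\log^{(j+1)}w$. Hence $k_j\ge\log L$, and $w/M_j\le L\lambda_j\le2^{2k_j}$. Also, either $k_J<256$, or $J=r$ and $k_J\le256\max\{1,\log L\}$. This proves (P3).

### Cells and sketches

Each element $x$ has three independent uniform labels, which are the same in all sets containing $x$:
$$h(x)\in\{0,\dots,d-1\},\qquad f(x)\in\{0,1\}^{5k_0},\qquad g(x)\in\{0,\dots,w-1\}.$$
The **level-$j$ cell** of $x$ is $h(x)\bmod M_j$. Level-0 cells are called **buckets**. For $j<J$, put
$$b_j=\lambda_j/\lambda_{j+1},\qquad a_j=b_j/\lambda_{j+1}.$$
Cell $i$ of level $j$ has $b_j$ children at level $j+1$, namely $i+sM_j$ for $0\le s<b_j$.

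Two sets $X,Y$ **$(\lambda,k)$-clash** if one of them has at least $16\lambda$ elements, or if $f(x)$ and $f(y)$ agree in their first $5k$ bits for some $x\in X$ and $y\in Y$.

A **$(\lambda,k)$-sketch** of $X$ has $16\lambda$ slots. They hold the first $5k$ bits of $f(x)$ for $\min\{|X|,16\lambda\}$ elements $x\in X$, and any remaining slots are marked empty. Two sets clash exactly when one sketch is full or the two sketches share a value. For $\lambda\le2^k$, a circuit of size $O(\lambda k^3)$ tests this by sorting the slots of both sketches and comparing neighbors.

### Live cells

Fix a query $(S,T)$. The two sets *clash in a cell* if their restrictions to that cell clash.

* A level-$J$ cell is **live** if $S$ and $T$ $(\lambda_J,k_J)$-clash in it.
* For $j<J$, a level-$j$ cell is **live** if more than $a_j$ of its children are live, or if $S$ and $T$ $(\lambda_{j+1},k_j)$-clash in one of its live children.

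A bucket is **flagged** if it is live, or if it holds at least $16\lambda_0$ elements of $S$ or of $T$. It is **falsely flagged** if it is flagged but contains no element of $S\cap T$.

**Lemma 9.** Every bucket containing an element of $S\cap T$ is flagged. Each bucket is falsely flagged with probability at most $8/w^2$.

*Proof.* A common element causes a clash, for all parameters, in every cell containing it. By induction from level $J$, all those cells are live.

A falsely flagged bucket is also flagged for the pair $(S\setminus T,T\setminus S)$. So it suffices to bound the probability of a flag for disjoint sets.

Replace these by two disjoint sets with fresh labels, whose sizes are independent Poisson variables of mean $2d$. By Chebyshev's inequality, both sizes are at least $d$ with probability at least $1/4$. Adding elements never removes a flag. So the original probability is at most four times the probability in this Poisson model.

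In the Poisson model, distinct cells of one level have independent contents. Each set has a Poisson number of elements, of mean $2\lambda_j$, in each level-$j$ cell. For an integer $\lambda\ge1$, any Poisson or binomial variable $Z$ of mean at most $2\lambda$ satisfies
$$\Pr[Z\ge16\lambda]\le\frac{(2\lambda)^{16\lambda}}{(16\lambda)!}\le (e/8)^{16\lambda}\le2^{-16\lambda}.\tag{2}$$
So if each set has mean $2\lambda$ in a cell, and $\lambda\ge k$, a $(\lambda,k)$-clash there has probability at most
$$2^{1-16\lambda}+4\lambda^22^{-5k}\le5\lambda^22^{-5k}.\tag{3}$$

Let $\pi_j$ be the probability that a level-$j$ cell is live. We show by downward induction that $\pi_j\le2^{-2k_j}$. For $j=J$, this follows from (3) and (P1).

Let $j<J$. By induction and (P1), $\pi_{j+1}\le\lambda_{j+1}^{-2}$. By (P2), $a_j\ge\lambda_{j+1}\ge3k_j$. The probability that more than $a_j$ children are live is therefore at most
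$$\binom{b_j}{a_j}\pi_{j+1}^{a_j}\le(e\lambda_{j+1}\pi_{j+1})^{a_j}\le2^{-a_j}\le2^{-3k_j}.$$
By (3), the probability of a $(\lambda_{j+1},k_j)$-clash in any child at all is at most
$$5b_j\lambda_{j+1}^22^{-5k_j}\le5\lambda_j^22^{-5k_j}\le5\cdot2^{-3k_j}.$$
A union bound gives $\pi_j\le6\cdot2^{-3k_j}\le2^{-2k_j}$. No independence between levels is needed.

Thus a bucket is flagged in the Poisson model with probability at most $2^{-2k_0}+2^{1-16\lambda_0}\le2/w^2$. ∎

## 4. The data structure: proof of Theorem 1(a)

### Representation and updates

An element's labels are drawn when it enters the family. They are kept in a dictionary with a reference count, and discarded when no set contains the element. So the labels of the present elements are always fully independent.

Each set stores the following.

1. A membership dictionary.
2. For each nonempty bucket, a one-word *mask* with bit $g(x)$ set for every element $x$ of the set in that bucket, as in Ding and König [DK]. Each 1-bit has a doubly linked list of the elements responsible for it.
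3. For each bucket, a *bucket record* of $16\lambda_0$ slots. An occupied slot holds a marker bit, $\lfloor h(x)/M_0\rfloor$ and $f(x)$. An empty slot is zero. Occupied slots form a prefix, and elements that do not fit wait on a list.

A bucket record has $\operatorname{polylog}w$ bits. Pad its length to a power of two, which is at most $w$. The bucket records of a set form one packed string, and we store only its nonzero words, in a dictionary. Further dictionaries map elements to their slots or list positions, and slots back to elements.

An insertion fills the next slot or joins the waiting list. A deletion from a slot moves the last occupied slot into the hole, and then admits a waiting element if there is one. Each update changes $O(1)$ words, list nodes and dictionary entries. The space is linear.

### From flags to answers

**Lemma 10.** Suppose that for a query $(S,T)$ we have an $M_0$-bit string of flags that depends on no random choices other than $h$ and $f$. Suppose every bucket meeting $S\cap T$ is flagged, and each bucket is falsely flagged with probability $O(1/w)$. Then the query can be answered in expected time $O(1+d/w)$, plus $O(1)$ per output element.

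*Proof.* Visit the flagged buckets in order. In each, take the AND of the two masks. For every resulting 1-bit, test the elements on the corresponding list of $S$ for membership in $T$. A witness query stops at its first success. This is correct, because every common element lies on one of these lists.

The time is $O(1+M_0/w)$, plus $O(1)$ per output element, falsely flagged bucket and failed test. The expected number of falsely flagged buckets is $O(d/w)$. It remains to count failed tests.

Call a bucket *crowded* if it holds more than $\sqrt w$ elements of $S\cup T$. Since $\sqrt w\ge16\lambda_0+1$, inequality (2) shows that a given element lies in a crowded bucket with probability at most $1/w$. So crowded buckets cause at most $d/w$ failed tests in expectation.

Now condition on $h$ and $f$. This fixes which buckets are visited. A failed test requires distinct elements $x\in S$ and $y\in T$ in the bucket with $g(x)=g(y)$. An uncrowded bucket has at most $w$ candidate pairs, and each collides with probability $1/w$. So each visited uncrowded bucket causes at most one failed test in expectation. Every visited bucket is falsely flagged or yields an output element, so the bound follows. ∎

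By Lemmas 9 and 10, it remains to compute the flags of all queries in a batch. Note that $n\le2q$. All circuits below have size $\operatorname{polylog}w$ and can be built in that time. At level $j$ we use Lemmas 7 and 8 with $M=M_j$ and $k=k_j$. Their hypotheses hold by (P1) and (P3).

### Preparing the sets

For each of the $n$ sets we build the following arrays:

* an $M_J$-array of the $(\lambda_J,k_J)$-sketches of its level-$J$ cells;
* for each $j<J$, an $M_j$-array whose record $i$ is a table mapping each $s<b_j$ to the $(\lambda_{j+1},k_j)$-sketch of child $i+sM_j$;
* an $M_0$-array of width 1 marking its full bucket records.

First write out the set's string of bucket records, and convert it to an $M_0$-array by (1).

By (A2), each required array is also an $M_0$-array. Its record $i$ is a fixed polynomial-time function of bucket record $i$, provided that bucket record is not full. We apply the same function to full bucket records. Errors there are harmless, because full buckets are flagged regardless and different buckets never interact.

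This function has $\operatorname{polylog}w$ input and output bits, so it has a circuit of size $\operatorname{polylog}w$. By Lemma 7, preparation takes $n(1+d/w)\operatorname{polylog}w$ time.

### Level $J$

For each query, join the sketch arrays of its two sets and apply the clash circuit, which has size $O(\lambda_Jk_J^3)$. This gives the live bits of level $J$. By Lemma 7 and (P3), the time is
$$O(q+qdk_J^4/w+\operatorname{polylog}w)=O(q+qdL/w+\operatorname{polylog}w).$$

### From level $j+1$ to level $j$

Write $k=k_j$, $b=b_j$ and $a=a_j$. By (A2), a query's live bits at level $j+1$ form an $M_j$-array of width $b$. Its record $i$ tells which children of cell $i$ are live. We perform three steps.

1. **Select.** A circuit sorts the $b$ pairs (live bit, child number). It outputs whether more than $a$ children are live. It also outputs the numbers of the first $a$ live children, padded with dummies if there are fewer. Its size is $O(bk^3)$.
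2. **Fetch.** Each query acts as a client of both its sets and obtains the sketches of the selected children. This is Lemma 8 with $A=b$ and $u=\lambda_{j+1}k$.
3. **Test.** A circuit tests the at most $a$ pairs of sketches for a clash. It takes the OR of the results and the overflow bit from step 1. Its size is $O(a\lambda_{j+1}k^3)=O(bk^3)$.

The outputs are exactly the live bits of level $j$. We have
$$bM_j=d/k^5,\qquad au=bk,\qquad AuM_j=dk.$$
So Lemmas 7 and 8 bound the time for the three steps by
$$O\Big(q+\frac{qd}{k_jw}+\frac{ndk_j^4}{w}+\operatorname{polylog}w\Big).$$

By (P2), $\sum_{j<J}1/k_j=O(1)$ and $\sum_{j<J} k_j^4=O(k_0^4)$. Also $J\le r$. Hence all these levels together cost
$$O\big(qr+qd/w+n(1+d/w)\operatorname{polylog}w\big).$$

Finally, for each query, take the OR of its level-0 live bits with the full-bucket marks of its two sets. This gives the flags and proves Theorem 1(a). ∎

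## 5. Offline queries and triangles

### Proof of Theorem 1(b)

If $N\le w$, rename the elements and store each set as a one-word bit vector. So assume $N>w$. Then additive $\operatorname{polylog}w$ terms are $O(N)$, and we may assume $d=O(N)$.

Discard sets that occur in no query, so that at most $2q$ remain. Build the representation of Section 4 in $O(N)$ time. Call a set *small* if it has at most $d/k_0^5$ elements, and *large* otherwise. Since $d\ge w/\log w$, every large set $S$ satisfies
$$(1+d/w)\operatorname{polylog}w=O(|S|).\tag{4}$$
So part (a) answers all queries between two large sets in time $O(N+q\tau+\mathrm{out})$.

The remaining queries need only one round. Put $\mu=\lambda_0/k_0^5=k_0^{10}$. For each set, build an $M_0$-array of sketches of its buckets. Use $(\mu,k_0)$-sketches for small sets and $(\lambda_0,k_0)$-sketches for large sets. Also record which sketches are full.

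To build the arrays, write the slots one at a time. Then apply (1), once for all small sets and once for all large sets. A small set's array has $O(d/k_0^4)$ bits. Together with (4), this bounds the total cost by $O(N+q+qd/w)$.

For a query $(S,T)$ with $S$ small, look up the fingerprints in the sketches of $S$ in the corresponding sketches of $T$. Use Lemma 8 with $u=k=k_0$ and $a=16\mu$, once for small owners ($A=16\mu$) and once for large owners ($A=16\lambda_0$). Each client and each small owner costs
$$O(1+k_0^4\mu M_0/w)=O(1+d/w).$$
Each large owner $T$ costs $O(1+dk_0^4/w)$, which is $O(|T|)$ by (4).

Flag a bucket if some lookup in it succeeds or if either sketch is full. Lemma 7 and a bitwise OR compute these flags within the same time. Every bucket meeting $S\cap T$ is flagged. By (2) and a union bound over pairs of distinct elements, a bucket is falsely flagged with probability at most
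$$2^{1-16\mu}+\lambda_0^22^{-5k_0}\le1/w.$$
Lemma 10 now gives the time bound.

For linear space, split the queries into groups of $\lceil N/\tau\rceil$ and run the algorithm from scratch on each group. Since $\tau=O(N)$, each run uses $O(N)$ space, and $O(N)$ expected time apart from its output. There are at most $1+q\tau/N$ runs. ∎

### Proof of Theorem 2

We use the reduction from [KPP]. Repeatedly removing a vertex of minimum degree gives, in $O(m)$ time, an acyclic orientation with out-degrees at most $2\alpha$. For every edge, intersect the out-neighborhoods of its two ends. Each triangle is reported exactly once. Apply Theorem 1(b) with $N=q=m$, $d=2\alpha$ and $\mathrm{out}=t$. ∎

Similarly, in a graph of maximum degree $\Delta$, witness queries on full neighborhoods decide for every edge whether it lies in a triangle. The expected time is $O(m\Delta/w+m\log^*w)$. For $\Delta\ge w\log^*w$, this removes the factor $\log w$ from the All-Edges Sparse Triangle bound of [PW] on the standard word RAM.

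## 6. Single queries: proof of Theorem 3

The proof is a richness argument in the style of [MNSW]. It counts unordered sets of addresses, as in [PT].

Choose $x,y\in[2d]^d$ independently and uniformly. Let $S=\{(i,x_i):i\in[d]\}$ and $T=\{(i,y_i):i\in[d]\}$. These sets are disjoint with probability at least $1/2$.

Let $\ell=\lfloor\varepsilon d\log w/(2w)\rfloor$, and suppose the algorithm makes at most $\ell/2$ expected probes on every disjoint pair. By Markov's inequality and averaging, we can fix all random bits so that, with probability at least $1/4$ over $(x,y)$, it answers "disjoint" within $\ell$ probes.

Pad the block of $S$ to $s=\lfloor d2^{w^{1-\varepsilon}}\rfloor$ words. There are $B=\binom s\ell$ sets $P$ of $\ell$ addresses in it. For large $w$ we have $\ell\ge d/w$, so
$$\log B\le\ell\log(es/\ell)=O(dw^{-\varepsilon}\log w).\tag{5}$$

For each $P$, the contents of the addresses in $P$ partition the vectors $x$ into at most $2^{\ell w}$ classes. Call a class *thin* if its density in $[2d]^d$ is less than $\delta=1/(8B2^{\ell w})$. The probability that $x$ lies in a thin class for some $P$ is at most $1/8$.

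Suppose the algorithm answers "disjoint" on $(x,y)$, and all its probes into the block of $S$ lie in $P$. Let $K$ be the class of $x$ for $P$. The algorithm runs identically on $(x',y)$ for every $x'\in K$. Since it is always correct, $y_i\notin K_i$ for all $i$, where $K_i=\{x'_i:x'\in K\}$.

If $K$ is not thin, then $\prod_i\big(|K_i|/(2d)\big)\ge\delta$. By the AM–GM inequality, a uniform $y$ avoids every $K_i$ with probability
$$\prod_i\Big(1-\frac{|K_i|}{2d}\Big)\le\exp\Big(-\sum_i\frac{|K_i|}{2d}\Big)\le\exp(-d\delta^{1/d}).$$
A union bound over $P$ gives $1/4\le1/8+B\exp(-d\delta^{1/d})$. That is,
$$\ln(8B)\ge d\delta^{1/d}.$$

By (5), $(8B)^{1/d}=O(1)$. Also $2^{\ell w/d}\le w^{\varepsilon/2}$. Hence $\ln(8B)=\Omega(dw^{-\varepsilon/2})$. Since $d\ge w$, this contradicts (5) for large $w$. ∎

## 7. Insert-only sets: proof of Theorem 4

First suppose that an upper bound $N$ on the total size is known, and let $\sigma=\lceil\sqrt{N/w}\rceil$. Keep each set in a dictionary, and also in an array in insertion order.

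When a set receives its $(i+\sigma)$-th element, we *register* its $i$-th element. At most $N/\sigma\le\sigma w$ sets ever register an element. Number these sets consecutively, so that any collection of them fits in a bit vector of $\sigma$ words.

For each element $x$, let $V_x$ be the collection of sets in which $x$ is registered. Store it as a list while $|V_x|\le\sigma$, and as a bit vector afterwards. Each numbered set $S$ also has a bit vector $Z_S$, initially empty.

To register $x$ in $S$, add $S$ to $V_x$ and set $Z_S\leftarrow Z_S\cup V_x$. After every $\sigma$ registrations in $S$, save a copy of $Z_S$. An insertion thus takes $O(\sigma)$ time. The space is $O(|V_x|)$ for each $x$ and $O(|S|)$ for each $S$, which is linear in total.

For a query $(S,T)$, first test each of the at most $2\sigma$ unregistered elements against the other set. If this finds nothing, then any common element is registered in both sets. Its later registration put $T$ into $Z_S$ or $S$ into $Z_T$. So if neither bit is set, the sets are disjoint.

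Otherwise, say $T\in Z_S$. Binary search finds the first saved copy of $Z_S$ that contains $T$, counting the current vector as the last copy. At most $\sigma$ elements were registered in $S$ between that copy and the preceding one (or the start). One of them belongs to $T$, and we test them all. The query time is $O(\sigma+\log N)$.

If $N$ is unknown, use global rebuilding. Build the structure for twice the current bound in the background, replaying a constant number of insertions for each new insertion. ∎

## 8. Many triangles: proof of Theorem 5

We use the following result.

> **[AV, Theorem 3].** Let $n\ge D^{18}$, and let $X\in\mathbb Z^{n\times D}$ and $Y\in\mathbb Z^{D\times n}$ have entries of absolute value $n^{O(1)}$. After deterministic preprocessing in $O(n^2/D^{0.063})$ time, any entry of $XY$ can be computed in $O(D^{0.437})$ time.

Compute $t$ in $O(m^{1.41})$ time [AYZ]. Following [BPVZ], we work in rounds. A round starts with at most $m$ edges and leaves all unlisted triangles in a subgraph with at most $m/2$ edges. The next round uses $m/2$ in place of $m$, with the same $t$. Duplicates are removed by hashing.

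In a round, put $R=m^{3/2}/t$, so that $R\le m^{0.02}$. If $R\le6$, finish in $O(m^{3/2})=O(t)$ time by [CN]. Otherwise let $H=R^{0.36}$ and $D=\lfloor HR/6\rfloor$.

List the triangles through vertices of degree at most $\sqrt m/H$, in $O(m^{3/2}/H)$ time, and delete those vertices. At most $2H\sqrt m$ vertices remain. Add isolated vertices so that their number $n$ is a multiple of $D$ with $2H\sqrt m\le n\le3H\sqrt m$. Then $D^{18}\le R^{24.48}\le\sqrt m\le n$.

Call an edge *light* if it now lies in at most $6t/m$ triangles. At most $m/2$ edges are not light.

Partition the vertices uniformly at random into groups of size $D$. For each group and each edge, compute the number of common neighbors of the edge's ends in that group, and the sum of their indices. For each group these are entries of two products of the form above. So one partition costs
$$O\Big(\frac nD\Big(\frac{n^2}{D^{0.063}}+mD^{0.437}\Big)\Big)=O\big(m^{3/2}(R^{-0.365}+R^{-0.405})\big)=O(m^{3/2}/H).$$

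Summing the counts over all groups gives the exact number of triangles on each edge. Whenever a count equals 1, the index sum reveals a triangle. A given triangle on a light edge is missed only if another common neighbor falls in the group of its third vertex. This has probability at most $(6t/m)D/n\le1/2$.

Repeat with fresh partitions until all triangles on light edges have been found, which the exact counts let us detect. This takes $O(\log m)$ partitions in expectation. Then delete the light edges.

The round costs $O((m^{3/2}/H)\log m)=O(m^{0.96}t^{0.36}\log m)$, and these costs decrease geometrically. The initial count and the final $O(t)$ step fit within the same bound, because $m^{1.48}\le t=O(m^{3/2})$ for the original $m$. ∎

## References

* [AV] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
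* [AYZ] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17, 1997.
* [Ba] K. Batcher. Sorting networks and their applications. AFIPS Spring Joint Computer Conference, 1968.
* [BCKWY] J. Brody, A. Chakrabarti, R. Kondapally, D. Woodruff, G. Yaroslavtsev. Beyond set disjointness: the communication complexity of finding the intersection. PODC 2014.
* [BPP] P. Bille, A. Pagh, R. Pagh. Fast evaluation of union-intersection expressions. ISAAC 2007.
* [BPVZ] A. Björklund, R. Pagh, V. Vassilevska Williams, U. Zwick. Listing triangles. ICALP 2014.
* [CN] N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14, 1985.
* [DK] B. Ding, A. C. König. Fast set intersection in memory. *PVLDB* 4, 2011.
* [EGMT] D. Eppstein, M. Goodrich, M. Mitzenmacher, M. Torres. 2-3 cuckoo filters for faster triangle listing and set intersection. PODS 2017.
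* [FW] M. Fredman, D. Willard. Surpassing the information theoretic bound with fusion trees. *JCSS* 47, 1993.
* [HW] J. Håstad, A. Wigderson. The randomized communication complexity of set disjointness. *Theory of Computing* 3, 2007.
* [KPP] T. Kopelowitz, S. Pettie, E. Porat. Dynamic set intersection. WADS 2015; arXiv:1407.6755.
* [MNSW] P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *JCSS* 57, 1998.
* [PT] M. Pătraşcu, M. Thorup. Higher lower bounds for near-neighbor and further rich problems. FOCS 2006.
* [PW] N. Pant, R. Williams. Beating trivial time for tricky triangle tasks. MFCS 2026; arXiv:2606.27727.
* [ST] M. Sağlam, G. Tardos. On the communication complexity of sparse set disjointness and exists-equal problems. FOCS 2013.
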